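\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{remark}[lem]{Remark}

\numberwithin{equation}{section}

\begin{document}
\title[Chains of Fatou--Bieberbach domains]{Decreasing chains of
Fatou--Bieberbach domains at prescribed distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct decreasing chains of Fatou--Bieberbach domains whose
intersections with a given ball approximate prescribed parallel
half-spaces. The chains may have any finite length in $\C^3$ and may be
infinite in $\C^4$. As a corollary, the distances from the origin to the
members of such a chain can approximate any bounded increasing sequence.
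This solves the bounded form of a problem of Dixon and Esterle in a fixed
dimension. The unbounded form is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

Can a decreasing sequence of Fatou--Bieberbach domains in $\C^n$, that is,
of proper subdomains biholomorphic to $\C^n$, leave every compact set? The
problem goes back to Dixon and Esterle \cite{de}. They proved that if there
are entire maps $F_j:\C^n\to\C^n$ for which the ranges of
$F_1\circ\cdots\circ F_j$ have no common point, then every character of a
commutative Fr\'echet algebra is continuous, as Michael \cite{michael} had
asked. Patel \cite{patel} has announced an affirmative answer to Michael's
question, but we know of no published solution of the geometric problem.

A single Fatou--Bieberbach domain can be placed quite freely
\cite{de,rr,fw}, and Globevnik \cite{glob} showed how to prescribe
approximately its intersection with a bidisc. Increasing sequences were
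studied by Wold \cite{wold}. Decreasing sequences are harder, because the
ball to be omitted by the next domain is unbounded in the coordinates of the
previous one. Products of domains in $\C^2$ give chains of length
$\lfloor n/2\rfloor$ in $\C^n$ at prescribed distances from the origin, at
the cost of two new variables for each step. The following theorem removes
the dependence of the dimension on the length.

\begin{theo}\label{thm:dist}
Let $0<r_1<r_2<\cdots$ be a bounded sequence, and let $\eta_j>0$. Suppose
that $n\ge3$ if the sequence is finite and that $n\ge4$ if it is infinite.
Then there are Runge Fatou--Bieberbach domains
$\Omega_1\supseteq\Omega_2\supseteq\cdots$ in $\C^n$ such that
\[
r_j<\dist(0,\Omega_j)<r_j+\eta_j\qquad\text{for all }j.
\]
\end{theo}

We emphasize that the Dixon--Esterle problem asks for $r_j\to\infty$, and
that we do not reach this case; see remark~\ref{rem:limit}. We deduce
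theorem~\ref{thm:dist} from theorem~\ref{thm:main}, which also yields the
next two results.

\begin{theo}\label{thm:trace}
Let $B\subseteq\C^n$ be compact, let $t_1<t_2<\cdots$ be real numbers, and
let $\eta_j>0$. Suppose that $n\ge3$ if the sequence $(t_j)$ is finite and
that $n\ge4$ if it is infinite. Then there are Runge Fatou--Bieberbach
domains $\Omega_1\supseteq\Omega_2\supseteq\cdots$ in $\C^n$ such that
\[
B\cap\{\Re z_1\ge t_j+\eta_j\}\subseteq\Omega_j,\qquad
B\cap\ol{\Omega_j}\subseteq\{\Re z_1>t_j\}\qquad\text{for all }j.
\]
\end{theo}

\begin{theo}\label{thm:maps}
Under the hypotheses of theorem~\ref{thm:dist}, there are injective entire
maps $F_j:\C^n\to\C^n$ with Jacobian $1$ such that
\[
r_j<\inf_{z\in\C^n}\|F_1\circ\cdots\circ F_j(z)\|<r_j+\eta_j
\qquad\text{for all }j.
\]
\end{theo}

The domains are built by the push-out method of \cite{de} (see also
\cite{fk}), using shears of high degree as in Stens\o nes \cite{stensones}
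and Globevnik \cite{glob}. The new point is that all members of the chain
are built together, with only two coordinates recording what each of them
must omit. We cut the ball into overlapping slabs and color them
alternately, as one does in dimension theory. Slabs of the same color are
disjoint, so one coordinate can keep track of all of them.

\section{Sorting compact sets by one function}

Throughout, compact sets are allowed to be empty, $I$ is the identity map,
and $\B(0,r)$ is the open ball of radius $r$ about the origin in $\C^n$.

Let $K_1\supseteq\cdots\supseteq K_m$ and $A_1,\ldots,A_{m+1}$ be compact
subsets of $\C^n$. We say that an entire function $x$ \emph{sorts} these
sets, with \emph{radii} $a_1>\cdots>a_m>0$, if
\[
|x|>a_j\ \text{ on }A_j\qquad\text{and}\qquad
|x|<a_j\ \text{ on }K_j\cup A_{j+1}
\]
for $j=1,\ldots,m$. In that case $K_j\cap A_i=\emptyset$ for $i\le j$. The
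inequalities persist under small perturbations of $x$ and small thickenings
of the sets. The set $K_j$ will grow into the $j$th domain, $A_j$ is to be
omitted by that domain, and $A_{m+1}$ is a reserve for domains that have not
yet been started.

The following lemma combines a function that sorts the outer sets with one
that sorts the inner sets. It also lets us make the radius between the two
groups as large as we wish.

\begin{lem}\label{lemma:sort}
With sets as above, let $1\le k\le m$ and put
$E=K_k\cup A_{k+1}\cup\cdots\cup A_{m+1}$. Let $x$, $f$ and $w$ be entire
functions, and suppose that
\begin{itemize}
\item[(a)] $x$ sorts $K_1,\ldots,K_k$ and $A_1,\ldots,A_k,E$ with radii
$a_1>\cdots>a_k$;
\item[(b)] there are $b_{k+1}>\cdots>b_m>0$ with $|f|>b_j$ on $A_j$ and
$|f|<b_j$ on $K_j\cup A_{j+1}$ for $k<j\le m$.
\end{itemize}
Then there is $\delta>0$ with the following property. For every sufficiently
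large $M$, and every integer $N$ that is sufficiently large in terms of $M$,
the function
\begin{equation}\label{eq:g}
g=f+\delta\bigl((x/a_k)^N-w\bigr)
\end{equation}
sorts $K_1,\ldots,K_m$ and $A_1,\ldots,A_{m+1}$, and its $k$th radius is $M$.
\end{lem}

\noindent{\bf Proof:}
Let $C$ be a bound for $|f|+|w|$ on the union of all the sets, and let
$0<\delta\le1$. On $E$ we have $|x|<a_k$, so for every $N$,
\[
|g-f|\le\delta(1+C)\quad\text{and}\quad|g|\le C+1\qquad\text{on }E.
\]
The inequalities in (b) are strict and concern compact subsets of $E$. Hence
we can fix $\delta$ so that they hold for $g$ in place of $f$, whatever $N$
is. Let $M>C+1$, with $M>b_{k+1}$ if $k<m$. Then $|g|<M$ on
$K_k\cup A_{k+1}$.

By (a) and compactness, there is $\theta\in(0,1)$ such that
$|x|\ge a_j/\theta$ on $A_j$ and $|x|\le\theta a_j$ on $K_j\cup A_{j+1}$ for
$j\le k$. Put $s_j=\delta(a_j/a_k)^N$. Since $|g-\delta(x/a_k)^N|\le C$ on
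all the sets, we have, for $j\le k$,
\begin{align*}
|g|&\ge\theta^{-N}s_j-C&&\text{on }A_j,\\
|g|&\le\theta^{N}s_j+C&&\text{on }K_j\cup A_{j+1}.
\end{align*}
As $N\to\infty$, we have $s_j\to\infty$ for $j<k$, while $s_k=\delta$. So for
large $N$ we obtain $|g|>M$ on $A_k$, and for $j<k$ we obtain $|g|>s_j$ on
$A_j$ and $|g|<s_j$ on $K_j\cup A_{j+1}$. Thus $g$ sorts the sets with radii
\[
s_1>\cdots>s_{k-1}>M>b_{k+1}>\cdots>b_m.\qquad\square
\]

\bigskip

We have no control of $g$ near the hypersurface $|x|=a_k$. This is why a
single function will not suffice: the points near this hypersurface must be
handled by another one.

\section{Enlarging and lengthening a chain}

Fix $q$ with $1\le q\le n-1$. A \emph{configuration of length $m$} consists
of compact sets $K_1\supseteq\cdots\supseteq K_m$ and, for each \emph{color}
$c=1,\ldots,q$, compact sets $A^c_1,\ldots,A^c_{m+1}$. An automorphism
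\[
\Phi=(x_1,\ldots,x_q,w,v):\C^n\to\C^q\times\C\times\C^{n-q-1}
\]
is \emph{adapted} to the configuration if it has constant Jacobian and, for
each $c$, the function $x_c$ sorts $K_1,\ldots,K_m$ and
$A^c_1,\ldots,A^c_{m+1}$. The radii may depend on $c$. The component $v$,
which is absent when $q=n-1$, will never be changed.

We will apply lemma~\ref{lemma:sort} with $x=x_c$, with $w$ the indicated
component of $\Phi$, and with $f$ an entire function of $(x_c,v)$. In $\Phi$
we then replace the pair $(x_c,w)$ by $(g,x_c)$, and we call this an
\emph{exchange}. Formula \eqref{eq:g} can be solved for $w$, so the result is
again an automorphism, and its Jacobian is $\delta$ times that of $\Phi$. An
exchange does not alter $v$ or the functions $x_d$ with $d\ne c$.

The next lemma says that any compact set can be moved into the $k$th member
of the chain by an automorphism that hardly moves $K_k$.

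\begin{lem}\label{lemma:enlarge}
Let $\Phi$ be adapted to a configuration of length $m$. Let $1\le k\le m$,
let $Q\subseteq\C^n$ be compact, and let $\eps>0$. Then there is an
automorphism $\psi$ of $\C^n$ with Jacobian $1$ such that
\[
\|\psi-I\|<\eps\quad\text{and}\quad\|\psi^{-1}-I\|<\eps\qquad\text{on }K_k,
\]
and such that the configuration obtained by replacing $K_j$ with
$K_j\cup\psi(Q)$ for all $j\le k$ has an adapted automorphism with the same
component $v$.
\end{lem}

\noindent{\bf Proof:}
Let $K'$ be the closed $\eps$-neighborhood of $K_k$. After decreasing $\eps$,
we may assume that $\Phi$ is still adapted when $K'$ is added to
$K_1,\ldots,K_k$. We work with this larger configuration.

Put $\Phi_0=\Phi$ and $Q_0=Q$. For $c=1,\ldots,q$ we construct an adapted
automorphism $\Phi_c$ and an automorphism $\psi_c$ with Jacobian $1$ such
that, with $Q_c=\psi_c(Q_{c-1})$,
\begin{itemize}
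\item[(i)] $\|\psi_c-I\|<\eps/q$ and $\|\psi_c^{-1}-I\|<\eps/q$ on $K'$;
\item[(ii)] for each $d\le c$, the modulus of the $d$th component of $\Phi_c$
is less than its $k$th radius on $Q_c$.
\end{itemize}

Suppose that $\Phi_{c-1}=(x_1,\ldots,x_q,w,v)$ and $Q_{c-1}$ are given. Let
$x=x_c$ have radii $a_1>\cdots>a_m$. The hypotheses of
lemma~\ref{lemma:sort} hold with $f=x$ and $b_j=a_j$. Take $\delta$ from that
lemma, and choose an admissible $M$ so large that $|x-\delta w|<M$ on
$Q_{c-1}$. For large $N$, let $\Phi_c$ be obtained from $\Phi_{c-1}$ by the
corresponding exchange. It is adapted.

Let $\psi_c$ be the automorphism that, in the coordinates $\Phi_{c-1}$, is
the shear
\[
(x_1,\ldots,x_q,w,v)\longmapsto\bigl(x_1,\ldots,x_q,\,w+(x/a_k)^N,\,v\bigr).
\]
Its Jacobian is $1$ because that of $\Phi_{c-1}$ is constant. Since
$|x|<a_k$ on the compact set $K'$, both $\psi_c$ and $\psi_c^{-1}$ tend to
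$I$ uniformly on $K'$ as $N\to\infty$. This gives (i) for large $N$.

By \eqref{eq:g} we have
\[
g\circ\psi_c=x-\delta w,
\]
so $|g|<M$ on $Q_c$. This is (ii) for $d=c$. For $d<c$, the function $x_d$
and its radii are unchanged by the exchange, and $x_d\circ\psi_c=x_d$. So
(ii) for these $d$ follows from the previous step.

Now put $\psi=\psi_q\circ\cdots\circ\psi_1$. By (i), a point of $K_k$ stays
in $K'$ while the factors of $\psi$, or those of $\psi^{-1}$, are applied to
it, and it moves less than $\eps$ in all. By (ii), $\Phi_q$ remains adapted
when $\psi(Q)=Q_q$ is added to $K_1,\ldots,K_k$. $\square$

\bigskip

To start a new member of the chain, we split the reserves by functions of
$v$.

\begin{lem}\label{lemma:lengthen}
Let $\Phi=(x_1,\ldots,x_q,w,v)$ be adapted to a configuration of length $m$,
and write $D^c$ for its last set of color $c$. Let $K_{m+1}\subseteq K_m$ and
$A^c_{m+1},A^c_{m+2}\subseteq D^c$ be compact. Suppose that for each $c$
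there is an entire function $f^c$ of $v$ with
\[
|f^c|>1\ \text{ on }A^c_{m+1},\qquad
|f^c|<1\ \text{ on }K_{m+1}\cup A^c_{m+2}.
\]
Then the configuration of length $m+1$ obtained by adjoining $K_{m+1}$ and
replacing each $D^c$ with $A^c_{m+1},A^c_{m+2}$ has an adapted automorphism
with the same component $v$.
\end{lem}

\noindent{\bf Proof:}
For $c=1,\ldots,q$ in turn, apply lemma~\ref{lemma:sort} to the new sets of
color $c$, with $k=m$, $x=x_c$, $f=f^c$ and $b_{m+1}=1$, and make the
corresponding exchange. Hypothesis (a) holds because
$E\subseteq K_m\cup D^c$, and (b) is the assumption on $f^c$. No exchange
affects the function belonging to another color. $\square$

\section{Main theorem}

Let $J$ be either $\{1,\ldots,\ell\}$ or the set of all positive integers.
For $j\in J$ and $c=1,\ldots,q$, let $K_j$ and $A^c_j$ be compact sets, all
contained in one ball of $\C^n$, with $K_1\supseteq K_2\supseteq\cdots$. Let
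$D^c_j$ be the closure of $\bigcup_{i>j}A^c_i$. For $m\in J$, we denote by
$\mathcal C_m$ the configuration formed by $K_1,\ldots,K_m$ and the sets
$A^c_1,\ldots,A^c_m,D^c_m$.

\begin{theo}\label{thm:main}
Suppose that $\Phi=(x_1,\ldots,x_q,w,v)$ is adapted to $\mathcal C_{m_0}$ for
some $m_0\in J$. Suppose also that for each $j\in J$ with $j>m_0$ and each
$c$ there is an entire function $f^c_j$ of $v$ with
\begin{equation}\label{eq:f}
|f^c_j|>1\ \text{ on }A^c_j,\qquad|f^c_j|<1\ \text{ on }K_j\cup D^c_j.
\end{equation}
Then there are Runge domains $\Omega_1\supseteq\Omega_2\supseteq\cdots$,
indexed by $J$, and biholomorphic maps $\Psi_j:\C^n\to\Omega_j$ with Jacobian
$1$, such that $K_j\subseteq\Omega_j$ and $\Omega_j\cap A^c_i=\emptyset$ for
all $i\le j$ and all $c$.
\end{theo}

\noindent{\bf Proof:}
For $\nu\ge0$, let $m(\nu)$ be the largest element of $J$ not exceeding
$m_0+\nu$. Put $K^0_j=K_j$. For $\nu\ge1$ we construct numbers $\eps_\nu>0$
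with $\eps_{\nu+1}\le\eps_\nu/2$, and for $j\le m(\nu)$ we construct compact
sets $K^\nu_j$ and automorphisms $H^\nu_j$ with Jacobian $1$. For
$j>m(\nu)$ we put $K^\nu_j=K_j$. The following conditions will hold for
$j\le m(\nu)$:
\begin{itemize}
\item[$(1_\nu)$] the sets $K^\nu_1\supseteq\cdots\supseteq K^\nu_{m(\nu)}$,
together with the colored sets of $\mathcal C_{m(\nu)}$, form a configuration
having an adapted automorphism with component $v$;
\item[$(2_\nu)$] $K^\nu_j$ contains the closed $2\eps_\nu$-neighborhood of
$K^{\nu-1}_j\cup H^\nu_j(\ol{\B(0,\nu)})$;
\item[$(3_\nu)$] $\|H^{\nu+1}_j-H^\nu_j\|<\eps_\nu$ on $\ol{\B(0,\nu)}$;
\item[$(4_\nu)$] $\|(H^{\nu+1}_j)^{-1}-(H^\nu_j)^{-1}\|<\eps_\nu$ on
$K^\nu_j$.
\end{itemize}
Condition $(1_0)$ is the first hypothesis of the theorem.

Suppose that stage $\nu\ge0$ is complete. If $m(\nu+1)>m(\nu)$, we first
lengthen the configuration by lemma~\ref{lemma:lengthen}, using
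\eqref{eq:f}. This is possible because, with $m=m(\nu)$, we have
$K_{m+1}\subseteq K^\nu_m$ and $A^c_{m+1}\cup D^c_{m+1}\subseteq D^c_m$. For
each $k\le m(\nu+1)$ for which $H^\nu_k$ has not been defined, put
$H^\nu_k=I$. No estimate $(3_\nu)$ or $(4_\nu)$ is required for these $k$.

Next, for $k=1,\ldots,m(\nu+1)$ in turn, apply lemma~\ref{lemma:enlarge} to
the current configuration with $Q=H^\nu_k(\ol{\B(0,\nu+1)})$. Enlarge the
configuration as in that lemma, and set
\[
H^{\nu+1}_k=\psi\circ H^\nu_k.
\]
The maps $\psi$ and $\psi^{-1}$ are as close to $I$ as we please on the
current $k$th set, which contains $K^\nu_k$. For the indices $k$ that were
already present at stage $\nu\ge1$, this gives $(3_\nu)$, because
$H^\nu_k(\ol{\B(0,\nu)})\subseteq K^\nu_k$ by $(2_\nu)$. It also gives
$(4_\nu)$, because $(H^\nu_k)^{-1}$ is uniformly continuous near $K^\nu_k$.

After these steps, the $k$th set contains
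$K^\nu_k\cup H^{\nu+1}_k(\ol{\B(0,\nu+1)})$ for every $k\le m(\nu+1)$. Let
$K^{\nu+1}_k$ be its closed $2\eps_{\nu+1}$-neighborhood. If $\eps_{\nu+1}$
is small enough, then $(1_{\nu+1})$ and $(2_{\nu+1})$ hold. This completes
the induction.

\bigskip

For $j\in J$, define $\Omega_j=\bigcup_\nu K^\nu_j$. By $(2_\nu)$, this set
is open, contains $K_j$, and each of its compact subsets lies in some
$K^\nu_j$. By $(1_\nu)$, the sets $\Omega_j$ decrease and $\Omega_j$ is
disjoint from $A^c_i$ for $i\le j$.

Fix $j$. By $(3_\nu)$, the maps $H^\nu_j$ converge locally uniformly on
$\C^n$ to an entire map $\Psi_j$ with Jacobian $1$. For large $\nu$ we have
$\|\Psi_j-H^\nu_j\|\le2\eps_\nu$ on $\ol{\B(0,\nu)}$, so $(2_\nu)$ gives
$\Psi_j(\ol{\B(0,\nu)})\subseteq K^\nu_j$. Hence
$\Psi_j(\C^n)\subseteq\Omega_j$.

By $(4_\nu)$, the inverses $(H^\nu_j)^{-1}$ converge locally uniformly on
$\Omega_j$ to a holomorphic map $G_j:\Omega_j\to\C^n$. Passing to the limit
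in
\[
H^\nu_j\circ(H^\nu_j)^{-1}=I\qquad\text{and}\qquad
(H^\nu_j)^{-1}\circ H^\nu_j=I,
\]
we get $\Psi_j\circ G_j=I$ on $\Omega_j$ and $G_j\circ\Psi_j=I$ on $\C^n$.
Thus $\Psi_j$ is a biholomorphism onto $\Omega_j$.

Finally, any holomorphic function $h$ on $\Omega_j$ is the locally uniform
limit of the entire functions $(h\circ\Psi_j)\circ(H^\nu_j)^{-1}$. So
$\Omega_j$ is Runge. $\square$

\bigskip

We now derive the theorems of section 1.

\medskip

\noindent{\bf Proof of theorem~\ref{thm:trace}:}
Decrease $\eta_j$ so that $t_j+\eta_j<t_{j+1}$ whenever $t_{j+1}$ is defined.
Write $u=\Re z_1$, and choose a closed ball $B'$ that contains $B$ in its
interior and meets $\{u\le t_1\}$. We use $q=2$ colors and the sets
\begin{align*}
K_j&=B'\cap\{u\ge t_j+\eta_j\},\\
A^1_1&=B'\cap\{u\le t_1\},\\
A^1_j&=B'\cap\{t_{j-1}+\eta_{j-1}/2\le u\le t_j\}\qquad(j\ge2),\\
A^2_j&=B'\cap\{t_j\le u\le t_j+\eta_j/2\}.
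\end{align*}
The union of the sets $A^c_i$ with $i\le j$ and $c=1,2$ is
$B'\cap\{u\le t_j+\eta_j/2\}$.

For $c=1,2$, put $a^c_j=\exp(-t_j-c\eta_j/3)$. On $D^1_j$ we have
$u\ge t_j+\eta_j/2$, and on $D^2_j$ we have $u\ge t_j+\eta_j$. It follows
that
\begin{equation}\label{eq:exp}
|e^{-z_1}|>a^c_j\ \text{ on }A^c_j,\qquad
|e^{-z_1}|<a^c_j\ \text{ on }K_j\cup D^c_j.
\end{equation}
For $\tau>0$ define
\[
x_1=e^{-z_1}+\tau z_2,\qquad x_2=e^{-z_1}+\tau z_3.
\]

Suppose that the sequence is finite, of length $\ell$, and that $n\ge3$. Take
$w=z_1$, $v=(z_4,\ldots,z_n)$ and $m_0=\ell$. Then $\Phi=(x_1,x_2,w,v)$ is an
automorphism with constant Jacobian. By \eqref{eq:exp}, it is adapted to
$\mathcal C_\ell$ when $\tau$ is small. There is no condition \eqref{eq:f} to
check.

Suppose instead that the sequence is infinite and that $n\ge4$. Take $w=z_4$,
$v=(z_1,z_5,\ldots,z_n)$ and $m_0=1$. Again $\Phi$ is an automorphism with
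constant Jacobian, and it is adapted to $\mathcal C_1$ when $\tau$ is small.
The functions $f^c_j=e^{-z_1}/a^c_j$ depend only on $v$, and they satisfy
\eqref{eq:f} by \eqref{eq:exp}.

In both cases theorem~\ref{thm:main} applies. The resulting domain
$\Omega_j$ contains $K_j$ and omits the nonempty set
$B'\cap\{u\le t_j+\eta_j/2\}$, whose interior contains $B\cap\{u\le t_j\}$.
This proves the theorem. $\square$

\bigskip

\noindent{\bf Proof of theorems~\ref{thm:dist} and \ref{thm:maps}:}
We may assume that $\eta_j\le1$. Apply theorem~\ref{thm:trace} with
$t_j=r_j$, with $\eta_j/2$ in place of $\eta_j$, and with $B$ the closed ball
of radius $1+\sup_jr_j$ about the origin. Then $\ol{\Omega_j}$ is disjoint
from $\ol{\B(0,r_j)}$, while $\Omega_j$ contains the point
$(r_j+\eta_j/2,0,\ldots,0)$. This gives theorem~\ref{thm:dist}.

With the maps $\Psi_j$ of theorem~\ref{thm:main}, put $F_1=\Psi_1$ and
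$F_j=\Psi_{j-1}^{-1}\circ\Psi_j$ for $j\ge2$. These maps are entire because
$\Omega_j\subseteq\Omega_{j-1}$. They are injective with Jacobian $1$, and
$F_1\circ\cdots\circ F_j=\Psi_j$. This gives theorem~\ref{thm:maps}.
$\square$

\begin{remark}\label{rem:limit}
The ball $B'$ is fixed before the construction starts, and the proof gives no
estimates that are uniform in its radius. Nor can we simply enlarge it along
the way. For an adapted automorphism, the set where every $|x_c|$ equals one
of its radii is nonempty and meets none of the colored sets. So the colored
sets cannot cover a ball that meets this set, unless the coordinates are
first changed by some other means. For this reason our method does not give
$r_j\to\infty$.
\end{remark}

\end{document}
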